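\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of the $A_p$-$A_\infty$ estimate]{A short proof of the $A_p$-$A_\infty$ estimate for square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two weight $A_p$-$A_\infty$ estimate of Lacey and Li for the intrinsic square function. After the reduction to sparse operators, the argument rests on the arithmetic-geometric mean inequality and a summation by parts. It needs no testing theorem, principal cubes or pigeonholing. We also recover the entropy bounds of Lacey and Li.
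\end{abstract}

\maketitle

\section{Introduction}

Why do the two $A_\infty$ constants in a sharp two weight inequality appear as a sum, rather than as a product? For sparse operators, the product follows at once from H\"older's inequality and the Carleson embedding theorem, but it is the sum that contains the sharp one weight bounds. The sum was obtained for Calder\'on--Zygmund operators in \cite{HP,HL}, and for square functions by Lacey and Li \cite{LL}. The proofs known to us pass through testing conditions or parallel stopping cubes. We show that the sum comes directly from the product rule for differences.

We work with Wilson's intrinsic square function \cite{Wilson}. Fix $0<\alpha\le1$. The class $\mathcal C_\alpha$ consists of the functions $\varphi$ on $\R^n$ that vanish outside the unit ball, have integral zero, and obey $|\varphi(x)-\varphi(x')|\le|x-x'|^\alpha$. With $\varphi_t=t^{-n}\varphi(\cdot/t)$ and $h$ locally integrable, put
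\begin{gather*}
A_\alpha h(y,t)=\sup_{\varphi\in\mathcal C_\alpha}|h*\varphi_t(y)|,\\
G_{\beta,\alpha}h(x)=\Bigl(\iint_{|y-x|<\beta t}A_\alpha h(y,t)^2\,\frac{dy\,dt}{t^{n+1}}\Bigr)^{1/2},
\qquad G_\alpha=G_{1,\alpha}.
\end{gather*}

A weight is a nonnegative locally integrable function, which we identify with the measure it defines. We write $\av{h}_Q$ and $\av{h}^\sigma_Q$ for the averages of $h$ over a cube $Q$ with respect to $dx$ and $d\sigma$, and $M$ for the Hardy--Littlewood maximal operator over cubes. Set
\[
\rho_\sigma(Q)=\frac1{\sigma(Q)}\int_QM(\sigma\one_Q)\,dx,\qquad
[\sigma]_{A_\infty}=\sup_Q\rho_\sigma(Q),
\]
where cubes with $\sigma(Q)=0$ are ignored, and $[w,\sigma]_{A_p}=\sup_Q\av w_Q\av\sigma_Q^{p-1}$. The main theorem of \cite{LL} is the following.

\begin{Theorem}\label{thm:m1}
For $1<p<\infty$ and all weights $w,\sigma$,
\[
\|G_\alpha(\cdot\,\sigma)\|_{L^p(\sigma)\to L^p(w)}\lesssim
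\begin{cases}
[w,\sigma]_{A_p}^{\frac1p}[\sigma]_{A_\infty}^{\frac1p},&1<p\le2,\\[3pt]
[w,\sigma]_{A_p}^{\frac1p}\bigl([w]_{A_\infty}^{\frac12-\frac1p}+[\sigma]_{A_\infty}^{\frac1p}\bigr),&p>2,
\end{cases}
\]
with an implied constant that depends only on $n$, $\alpha$ and $p$.
\end{Theorem}

The choice $\sigma=w^{1-p'}$ returns Lerner's sharp bound $[w]_{A_p}^{\max\{1/2,1/(p-1)\}}$ from \cite{Lerner}.

The difficulty lies in the range $p>2$. Lacey and Li sort the cubes by the size of the $A_p$ product, run parallel stopping cubes, quote a testing estimate from \cite{HL}, and argue separately for $p<3$ and $p\ge3$. Hyt\"onen and Li \cite{HLi} gave a streamlined proof without the sorting. It uses the two weight theorem of Lacey, Sawyer and Uriarte-Tuero \cite{LSU}, and bounds the two testing constants by combining a norm formula of Cascante, Ortega and Verbitsky \cite{COV} with a Kolmogorov-type inequality \cite[Lemma 5.2]{Hytonen}. Zorin-Kranich's multilinear extension \cite{ZK} uses the last two tools together with parallel stopping cubes. The recent extension to continuous time by Gon\c{c}alves and Lorist \cite{GL} is again built on a testing theorem.

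We use none of these tools. The only outside result in our estimate for sparse operators is Doob's maximal inequality, and all $p>2$ are handled together. There are two steps. The first is a packing estimate in which no $A_\infty$ constant appears, Lemma~\ref{lem:pack}; it comes from one application of the arithmetic-geometric mean inequality. The second is a summation by parts against the running maxima of the averages of the two test functions. The product rule gives two terms. In each of them one factor is an increment, and increments telescope, so only the other factor costs an $A_\infty$ constant. For completeness we also prove the standard reduction to sparse operators, starting from Wilson's unweighted weak type inequality.

\smallskip
The same argument gives the other result of \cite{LL}, on entropy bounds in the sense of Treil and Volberg \cite{TV}. Let $\epsilon,\eta\colon[1,\infty)\to(0,\infty)$ be increasing. Put $\rho_{\sigma,\epsilon}(Q)=\rho_\sigma(Q)\epsilon(\rho_\sigma(Q))$ and $B(Q)=\av w_Q^{1/p}\av\sigma_Q^{1/p'}$. For $p>2$, the product and separated constants are
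\begin{align*}
\lceil w,\sigma\rceil_{p,\epsilon}&=\sup_QB(Q)\,\rho_{w,\epsilon}(Q)^{\frac12-\frac1p}\rho_{\sigma,\epsilon}(Q)^{\frac1p},\\
\lfloor w,\sigma\rfloor_{p,\epsilon,\eta}&=\sup_QB(Q)\bigl(\rho_{w,\eta}(Q)^{\frac12-\frac1p}+\rho_{\sigma,\epsilon}(Q)^{\frac1p}\bigr).
\end{align*}
For $1<p\le2$, both are defined to be $\sup_QB(Q)\rho_{\sigma,\epsilon}(Q)^{1/p}$.

\begin{Theorem}\label{thm:m2}
If $1<p<\infty$ and $\int_1^\infty\frac{dt}{t\epsilon(t)}<\infty$, then
\begin{equation}\label{eq:prod}
\|G_\alpha(\cdot\,\sigma)\|_{L^p(\sigma)\to L^p(w)}\lesssim\lceil w,\sigma\rceil_{p,\epsilon}.
\end{equation}
If $p>2$ and $\int_1^\infty\frac{dt}{t\epsilon(t)^{2/p}}+\int_1^\infty\frac{dt}{t\eta(t)^{1-2/p}}<\infty$, then
\begin{equation}\label{eq:sep}
\|G_\alpha(\cdot\,\sigma)\|_{L^p(\sigma)\to L^p(w)}\lesssim\lfloor w,\sigma\rfloor_{p,\epsilon,\eta}.
\end{equation}
The implied constants depend only on $n$, $\alpha$, $p$, $\epsilon$ and $\eta$.
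\end{Theorem}

In \cite{LL}, the integrals have $\epsilon^{1/p}$ in place of $\epsilon$ when $p\le2$, and the exponents $\frac1p$ and $\frac12-\frac1p$ in the hypothesis for \eqref{eq:sep}. Those conditions imply the ones above, since $\epsilon$ and $\eta$ are bounded below.

\section{Proof of Theorem~\ref{thm:m1}}

We call a collection $\cS$ of cubes from one dyadic grid \emph{sparse} if, for each $Q\in\cS$, the cubes of $\cS$ strictly inside $Q$ cover at most half of $Q$. This property passes to subcollections. For $r>0$, let
\[
A^r_\cS h=\Bigl(\sum_{Q\in\cS}\av{|h|}_Q^r\one_Q\Bigr)^{1/r}.
\]

The reduction to these operators is well known; see \cite{Lerner,LL,ZK2}. The proof below combines Wilson's discretization with a stopping time argument in the style of \cite{Lacey,LLO}. It uses two published facts, neither of which involves weights.
\begin{itemize}
\item For each $\beta\ge1$, the operator $G_{\beta,\alpha}$ maps $L^1(\R^n)$ boundedly to $L^{1,\infty}(\R^n)$. Indeed, Wilson \cite{Wilson,WilsonBook} proved this for $\beta=1$, along with the pointwise bound $G_{\beta,\alpha}h\le C_{n,\alpha,\beta}G_\alpha h$.
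\item The concentric triples $3I$ of the cubes $I$ of a dyadic grid can be divided into $3^n$ dyadic grids. This is the three lattice theorem \cite{LN}.
\end{itemize}

\begin{Lemma}\label{lem:sparse}
For $1<p<\infty$, any weight $w$ and any locally integrable $h$,
\[
\|G_\alpha h\|_{L^p(w)}\le C_{n,\alpha}\sup_\cS\|A^2_\cS h\|_{L^p(w)},
\]
where the supremum is over finite sparse collections.
\end{Lemma}

\begin{proof}
Fix a dyadic grid. For each triple $Q=3I$ of one of its cubes, put
\[
W_Q=I\times[\tfrac12\ell(I),\ell(I)),\qquad
\gamma_Q=\iint_{W_Q}A_\alpha h(y,t)^2\,\frac{dy\,dt}{t^{n+1}}.
\]
The sets $W_Q$ partition the upper half space. With $\beta=5\sqrt n$, every $(y,t)\in W_Q$ satisfies $\{x:|x-y|\le t\}\subset Q\subset\{x:|x-y|<\beta t\}$. Hence $\gamma_Q$ depends only on $h\one_Q$, and for every cube $R$,
\begin{equation}\label{eq:discrete}
(G_\alpha h)^2\le\sum_Q\gamma_Q\one_Q,\qquad
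\sum_{Q\subset R}\gamma_Q\one_Q\le G_{\beta,\alpha}(h\one_R)^2.
\end{equation}
By the first inequality and monotone convergence, it is enough to take a finite collection $\cQ$ of triples from one of the $3^n$ grids, and to find a sparse $\cS\subset\cQ$ with $\sum_{Q\in\cQ}\gamma_Q\one_Q\le K(A^2_\cS h)^2$, where $K=K(n,\alpha)$.

From now on all cubes belong to $\cQ$. Given $R$, call $Q\subset R$ \emph{bad} for $R$ if $\sum_{Q\subset P\subset R}\gamma_P>K\av{|h|}_R^2$, and \emph{good} otherwise. By \eqref{eq:discrete}, we have $G_{\beta,\alpha}(h\one_R)>K^{1/2}\av{|h|}_R$ on every bad cube. By the weak type inequality we can therefore fix $K$ so that the bad cubes cover at most half of $R$. In particular, $R$ itself is good. Looking at the smallest good cube that contains a given point, we see that
\[
\sum_{Q\text{ good for }R}\gamma_Q\one_Q\le K\av{|h|}_R^2\one_R.
\]
Put the maximal cubes of $\cQ$ in $\cS$, and whenever $R$ is put in $\cS$, add the maximal cubes that are bad for $R$. Then $\cS$ is sparse, and every cube of $\cQ$ is good for the smallest cube of $\cS$ containing it. Summing the last inequality over $R\in\cS$ finishes the proof.
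\end{proof}

We turn to the weighted estimate. Write $[w,\sigma]_{A_p,\cS}$ and $[\sigma]_{A_\infty,\cS}$ for the constants obtained by restricting the suprema to $Q\in\cS$.

\begin{Theorem}\label{thm:p}
Let $\cS$ be a finite sparse collection, $1<p<\infty$ and $0<r<p$. Then
\[
\|A^r_\cS(\cdot\,\sigma)\|_{L^p(\sigma)\to L^p(w)}\le C_{p,r}[w,\sigma]_{A_p,\cS}^{\frac1p}\bigl([w]_{A_\infty,\cS}^{\frac1r-\frac1p}+[\sigma]_{A_\infty,\cS}^{\frac1p}\bigr).
\]
\end{Theorem}

Cubes with $\sigma(Q)w(Q)=0$ contribute nothing to this norm, and we remove them from $\cS$. Below, all cubes belong to $\cS$, and the \emph{children} of $Q$ are the maximal cubes strictly inside it. Put
\[
\theta=\frac rp,\qquad c_Q=\av\sigma_Q^r\,w(Q),\qquad m_Q=\sigma(Q)^\theta w(Q)^{1-\theta}.
\]
Since $r-\theta=(p-1)\theta$, we have
\begin{equation}\label{eq:ratio}
c_Q/m_Q=\bigl(\av w_Q\av\sigma_Q^{p-1}\bigr)^\theta\le[w,\sigma]_{A_p,\cS}^\theta.
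\end{equation}
The first step says that, up to a constant, the same bound holds for the sum of $c_Q$ over all subcubes.

\begin{Lemma}\label{lem:pack}
Let $\delta=\min\{\frac1p,1-\theta\}$. For every $R\in\cS$,
\[
\sum_{Q\subset R}c_Q\le\frac{[w,\sigma]_{A_p,\cS}^\theta}{\delta(1-2^{-r})}\,m_R.
\]
\end{Lemma}

\begin{proof}
Let $P$ run over the children of a cube $Q$. Since $c_Q=\sigma(Q)^rw(Q)|Q|^{-r}$,
\[
\frac{m_P}{m_Q}=\Bigl(\frac{c_P}{2^rc_Q}\Bigr)^{\delta}\Bigl(\frac{2|P|}{|Q|}\Bigr)^{r\delta}
\Bigl(\frac{\sigma(P)}{\sigma(Q)}\Bigr)^{\theta-r\delta}\Bigl(\frac{w(P)}{w(Q)}\Bigr)^{1-\theta-\delta}.
\]
The four exponents are nonnegative and add up to $1$. Apply the weighted arithmetic-geometric mean inequality and sum over $P$. The children are disjoint and cover at most half of $Q$, so each of the last three ratios has sum at most $1$. Thus
\[
\sum_P\frac{m_P}{m_Q}\le\delta\sum_P\frac{c_P}{2^rc_Q}+1-\delta.
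\]
Multiply by $c_Q$ and rearrange. As $\sum_Pm_P\le m_Q$ by H\"older's inequality, \eqref{eq:ratio} gives
\[
\delta\Bigl(c_Q-2^{-r}\sum_Pc_P\Bigr)\le\frac{c_Q}{m_Q}\Bigl(m_Q-\sum_Pm_P\Bigr)
\le[w,\sigma]_{A_p,\cS}^\theta\Bigl(m_Q-\sum_Pm_P\Bigr).
\]
Now sum over $Q\subset R$. Every cube strictly inside $R$ occurs exactly once as a child. So the left side adds up to at least $\delta(1-2^{-r})\sum_{Q\subset R}c_Q$, and the right side telescopes to $[w,\sigma]_{A_p,\cS}^\theta m_R$.
\end{proof}

When the $A_p$ product is essentially constant on $\cS$ and $r<p<r+1$, an inequality of this form occurs in \cite{LL}, where it is derived from the weak type bound for $M$; compare also \cite[Lemma 5.2]{Hytonen}. Telescoping a concave function of the weights is the basic idea of the Bellman function method \cite{NTV}.

For the second step, let $(x_Q)$ be a sequence indexed by $\cS$. Write $\hat Q$ for the cube of which $Q$ is a child, and put $\Delta x_Q=x_Q-x_{\hat Q}$, with the convention $x_{\hat Q}=0$ if $Q$ is maximal. Then $x_Q=\sum_{R\supset Q}\Delta x_R$, so for any numbers $\lambda_Q$,
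\begin{equation}\label{eq:parts}
\sum_Q\lambda_Qx_Q=\sum_R\Delta x_R\sum_{Q\subset R}\lambda_Q.
\end{equation}
The next lemma is the usual Carleson embedding theorem, together with the intermediate estimate in its proof.

\begin{Lemma}\label{lem:carleson}
Let $1<p<\infty$, let $f\ge0$ with $\|f\|_{L^p(\sigma)}=1$, and put $a_Q=\max_{R\supset Q}(\av f_R^\sigma)^p$. Then $\Delta a_Q\ge0$, and
\[
\sum_Q\Delta a_Q\,\sigma(Q)\le(p')^p,\qquad
\sum_Qa_Q\,\sigma(Q)\le2(p')^p[\sigma]_{A_\infty,\cS}.
\]
\end{Lemma}

\begin{proof}
Clearly $a_Q\ge a_{\hat Q}$, and $\sum_Q\Delta a_Q\one_Q=\max_Q(\av f_Q^\sigma)^p\one_Q$. The first estimate is therefore Doob's inequality for the dyadic maximal operator of the measure $\sigma$, whose norm on $L^p(\sigma)$ is at most $p'$. Next, let $E(Q)$ be $Q$ with its children removed. These sets are disjoint and $|Q|\le2|E(Q)|$, so
\[
\sum_{Q\subset R}\sigma(Q)\le2\sum_{Q\subset R}\av\sigma_Q|E(Q)|\le2\int_RM(\sigma\one_R)\,dx\le2[\sigma]_{A_\infty,\cS}\,\sigma(R).
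\]
By \eqref{eq:parts} with $\lambda_Q=\sigma(Q)$, the second estimate follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $q=1/(1-\theta)$ be the exponent dual to $p/r$, and take $f,g\ge0$ with $\|f\|_{L^p(\sigma)}=\|g\|_{L^q(w)}=1$. By duality, it suffices to show that
\begin{equation}\label{eq:form}
\Lambda:=\int\bigl(A^r_\cS(f\sigma)\bigr)^rg\,dw=\sum_Qc_Q(\av f_Q^\sigma)^r\av g_Q^w
\end{equation}
is at most a constant times $[w,\sigma]_{A_p,\cS}^\theta\bigl([w]_{A_\infty,\cS}^{1-\theta}+[\sigma]_{A_\infty,\cS}^\theta\bigr)$. Put
\[
a_Q=\max_{R\supset Q}(\av f_R^\sigma)^p,\qquad b_Q=\max_{R\supset Q}(\av g_R^w)^q,\qquad x_Q=a_Q^\theta b_Q^{1-\theta}.
\]
Since $u^s-v^s\le(u-v)^s$ for $u\ge v\ge0$ and $0<s<1$, the product rule gives
\begin{align*}
0\le\Delta x_R&=(a_R^\theta-a_{\hat R}^\theta)\,b_R^{1-\theta}+a_{\hat R}^\theta\,(b_R^{1-\theta}-b_{\hat R}^{1-\theta})\\
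&\le(\Delta a_R)^\theta b_R^{1-\theta}+a_R^\theta(\Delta b_R)^{1-\theta}.
\end{align*}
By \eqref{eq:parts} and Lemma~\ref{lem:pack},
\[
\Lambda\le\sum_Qc_Qx_Q=\sum_R\Delta x_R\sum_{Q\subset R}c_Q\lesssim[w,\sigma]_{A_p,\cS}^\theta\sum_R\Delta x_R\,\sigma(R)^\theta w(R)^{1-\theta}.
\]
By the bound for $\Delta x_R$ and H\"older's inequality, the last sum is at most
\begin{multline*}
\Bigl(\sum_R\Delta a_R\,\sigma(R)\Bigr)^\theta\Bigl(\sum_Rb_R\,w(R)\Bigr)^{1-\theta}\\
+\Bigl(\sum_Ra_R\,\sigma(R)\Bigr)^\theta\Bigl(\sum_R\Delta b_R\,w(R)\Bigr)^{1-\theta}.
\end{multline*}
Lemma~\ref{lem:carleson}, applied to $(f,\sigma,p)$ and to $(g,w,q)$, bounds this by a constant times $[w]_{A_\infty,\cS}^{1-\theta}+[\sigma]_{A_\infty,\cS}^\theta$.
\end{proof}

The remaining range is easy, and we treat it essentially as in \cite{LL}. Let $1<p\le r$, and let $f\ge0$ with $\|f\|_{L^p(\sigma)}=1$. Since $A^r_\cS\le A^p_\cS$ pointwise,
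\begin{equation}\label{eq:small}
\|A^r_\cS(f\sigma)\|_{L^p(w)}^p\le\sum_Q\av w_Q\av\sigma_Q^{p-1}(\av f_Q^\sigma)^p\sigma(Q).
\end{equation}
By Lemma~\ref{lem:carleson}, this is at most $2(p')^p[w,\sigma]_{A_p}[\sigma]_{A_\infty}$.

Finally, if $f\in L^p(\sigma)$, then $h=f\sigma$ is locally integrable by H\"older's inequality. Apply Lemma~\ref{lem:sparse} to $h$, and take $r=2$ in Theorem~\ref{thm:p} when $p>2$, or in the last estimate when $p\le2$. This proves Theorem~\ref{thm:m1}.\qed

\section{Proof of Theorem~\ref{thm:m2}}

We deduce the entropy bounds from the estimates of the previous section by the method of Lacey and Spencer \cite{LS}, as is done in \cite{LL}. By Lemma~\ref{lem:sparse}, it is enough to bound $A^2_\cS(f\sigma)$, where $\cS$ is a finite sparse collection as above, $f\ge0$ and $\|f\|_{L^p(\sigma)}=1$. Let $N$ denote the right side of the inequality being proved. We may assume that $N$ is finite, so that $1\le\rho_\sigma(Q)<\infty$ for $Q\in\cS$, and likewise for $\rho_w$ when $p>2$. By monotonicity, for each $s>0$ the series $\sum_{k\ge0}\epsilon(2^k)^{-s}$ converges if $\int_1^\infty\frac{dt}{t\epsilon(t)^s}$ does, and the same is true of $\eta$.

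\begin{proof}[Proof of \eqref{eq:prod}]
Apply Lemma~\ref{lem:carleson} to each of the collections $\{Q\in\cS:2^k\le\rho_\sigma(Q)<2^{k+1}\}$, $k\ge0$, and add the results. This gives the entropy embedding of \cite{TV,LS},
\begin{equation}\label{eq:embed}
\sum_{Q\in\cS}(\av f_Q^\sigma)^p\frac{\sigma(Q)}{\rho_{\sigma,\epsilon}(Q)}\lesssim\sum_{k\ge0}\frac1{\epsilon(2^k)}\lesssim1.
\end{equation}
If $p\le2$, then $\av w_Q\av\sigma_Q^{p-1}\le N^p/\rho_{\sigma,\epsilon}(Q)$, and the claim follows from \eqref{eq:small} and \eqref{eq:embed}. If $p>2$, take $r=2$ and $\theta=2/p$. By \eqref{eq:ratio},
\[
c_Q=B(Q)^2m_Q\le N^2\Bigl(\frac{\sigma(Q)}{\rho_{\sigma,\epsilon}(Q)}\Bigr)^\theta\Bigl(\frac{w(Q)}{\rho_{w,\epsilon}(Q)}\Bigr)^{1-\theta}.
\]
Insert this in \eqref{eq:form}. H\"older's inequality and \eqref{eq:embed}, for $(f,\sigma,p)$ and for $(g,w,q)$, give $\Lambda\lesssim N^2$.
\end{proof}

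\begin{proof}[Proof of \eqref{eq:sep}]
Again let $\theta=2/p$. Divide $\cS$ into the collections
\begin{align*}
\cS_k&=\{Q:\rho_w(Q)^{1-\theta}\le\rho_\sigma(Q)^\theta,\ 2^k\le\rho_\sigma(Q)<2^{k+1}\},\\
\cS_k'&=\{Q:\rho_w(Q)^{1-\theta}>\rho_\sigma(Q)^\theta,\ 2^k\le\rho_w(Q)<2^{k+1}\},
\end{align*}
where $k\ge0$. For the first of these,
\[
[w,\sigma]_{A_p,\cS_k}^\theta\le N^2\bigl(2^k\epsilon(2^k)\bigr)^{-\theta},\qquad
[w]_{A_\infty,\cS_k}^{1-\theta}\le[\sigma]_{A_\infty,\cS_k}^\theta\le2^{(k+1)\theta}.
\]
Hence Theorem~\ref{thm:p} gives $\|A^2_{\cS_k}(f\sigma)\|_{L^p(w)}^2\lesssim N^2\epsilon(2^k)^{-\theta}$. For the second,
\[
[w,\sigma]_{A_p,\cS_k'}^\theta\le N^2\bigl(2^k\eta(2^k)\bigr)^{\theta-1},\qquad
[\sigma]_{A_\infty,\cS_k'}^\theta\le[w]_{A_\infty,\cS_k'}^{1-\theta}\le2^{(k+1)(1-\theta)},
\]
and the corresponding bound is $N^2\eta(2^k)^{\theta-1}$. By the triangle inequality in $L^{p/2}(w)$,
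\[
\|A^2_\cS(f\sigma)\|_{L^p(w)}^2\lesssim N^2\sum_{k\ge0}\bigl(\epsilon(2^k)^{-\theta}+\eta(2^k)^{\theta-1}\bigr)\lesssim N^2.\qedhere
\]
\end{proof}

\end{document}
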